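\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\MS}{{\mathcal S}}
\newcommand{\MC}{{\mathcal C}}
\newcommand{\MR}{{\mathcal R}}
\newcommand{\du}{\mathbin{\dot\cup}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Symmetric Tensor Matroids of Dimension at Most Five:\\ A Short Proof of the Jackson--Tanigawa Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jackson and Tanigawa characterised independence in the generic symmetric tensor matroid $\MS_t$ for $t\leq 5$ by a family of edge counts. They deduced Graver's maximality conjecture for $d$-dimensional rigidity on at most $d+6$ vertices. We give a short, self-contained proof of their characterisation. In place of an inductive construction of the bases, we perturb a single linear dependency and read off the structure of its support.
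\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph and let $p:V\to\R^t$ be generic. The vectors $p_u\otimes p_v+p_v\otimes p_u$, for $uv\in E$, represent a matroid $\MS_t(G)$ on $E$. This is the {\em symmetric tensor matroid} of $G$, and it goes back to Lov\'asz~\cite{L}. Its relevance to rigidity theory comes from the following result, in which $\MR_d$ is the generic $d$-dimensional rigidity matroid.

\begin{theorem}[Brakensiek et al.~\cite{B}]\label{thm:dual}
If $1\leq d\leq n-2$, then $\MR_d(K_n)$ and $\MS_{n-d-1}(K_n)$ are dual matroids.
\end{theorem}

Small values of $t$ therefore correspond to frameworks with few more vertices than dimensions. Jord\'an~\cite{J} determined the rigid graphs on at most $d+4$ vertices. Grasegger, Guler, Jackson and Nixon~\cite{GGJN} reached $d+6$ vertices, using a computer for two families of regular graphs. Jackson and Tanigawa worked on the dual side. They introduced a sparsity condition called $\MC_t$-independence, which we recall in Section~\ref{sec:counts}, and proved the following without a computer.

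\begin{theorem}[{Jackson and Tanigawa~\cite[Theorem 3.4]{JT}}]\label{thm:main}
For $1\leq t\leq 5$, the $\MS_t$-independent graphs are precisely the $\MC_t$-independent graphs.
\end{theorem}

Their proof builds bases of $\MS_t$ from bases of $\MS_{t-1}$ by an operation which unifies the duals of 0-extension, 1-extension and vertex splitting. Most of the work lies in showing that some reduction preserves the counts, with separate arguments for maximum degree $t$, $t-1$, two and three. More recently they have extended the duality to symmetric powers of arbitrary matroids~\cite{JT2}, and Haslegrave, Michaeli and Nixon~\cite{HMN} have studied the rigidity of complements of bounded-degree graphs.

We will prove Theorem~\ref{thm:main} without extension operations. To a linear dependency $\omega$ among the edges we attach the subspace $L\subseteq\R^t$ spanned by the vectors $q_v=\sum_u\omega_{uv}p_u$. Perturbing $p$ gives two constraints on these vectors (Lemma~\ref{lem:perturb}). If the support of $\omega$ spans all the tensors at some vertex, we project from that vertex and use induction. If not, the constraints force $2\leq\dim L\leq t-2$. This settles $t\leq 3$ at once and leaves two cases for $t\leq5$. In both, the support spans a complete bipartite graph.

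The counts and the results of Section~\ref{sec:counts} are due to Jackson and Tanigawa, as is the reformulation of the theorem in terms of closures of circuits~\cite[Lemmas 2.5--2.8]{JT}. We give direct proofs of what we need. Results from the literature are used only to translate the final corollary into the language of rigidity.

\subsubsection*{Example}
Take $t=4$ and $G=K_{3,3}$, with sides $A$ and $B$. The hyperplanes spanned by $p(A)$ and $p(B)$ meet in a plane, with basis $x,y$ say. The symmetric products $xy$ and $yx$ are equal. Expanding the first factor of each in terms of $p(A)$, and the second in terms of $p(B)$, turns $xy-yx=0$ into a dependency among the nine edges. For this dependency, $L$ is the plane spanned by $x$ and $y$.

\subsubsection*{Notation and Terminology}
Graphs are finite and simple. We write $N(v)$ for the neighbourhood of $v$, $\bar K_n$ for the edgeless graph on $n$ vertices, $G\du H$ for a disjoint union and $G+H$ for a join.

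Put $U=\R^t$ and abbreviate $x\otimes y+y\otimes x\in\Sym^2U$ to $xy$. This product behaves like the product of linear polynomials; in particular $xy\neq0$ when $x,y\neq 0$. For subspaces $X,Y\subseteq U$, let $XY$ be the span of all $xy$ with $x\in X$ and $y\in Y$. The natural map $\Sym^2U\to\Sym^2(U/X)$ has kernel $XU$.

Given $p:V\to U$, let $W(G,p)$ be the span of $\{p_up_v:uv\in E\}$. A {\em dependency} of $(G,p)$ is a map $\omega:E\to\R$ with $\sum_{uv\in E}\omega_{uv}p_up_v=0$. We call $p$ {\em generic} if its coordinates are algebraically independent over $\mathbb Q$. In this case any $t$ or fewer of the $p_v$ are linearly independent, so a proper subspace of $U$ contains at most $t-1$ of them. Moreover, $\dim W(G,p)$ attains its maximum over all maps $V\to U$ at every generic $p$. We denote this maximum by $r_t(G)$, and call $G$ {\em $\MS_t$-independent} if $r_t(G)=|E|$.

\section{Sparsity Counts and Abstract Symmetric Tensor Matroids}\label{sec:counts}

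\subsection{The counts}

The counts come from two rank calculations.

\begin{lemma}\label{lem:bip}
Let $1\leq a,b\leq t$ and $j=\max\{0,a+b-t\}$. Then $r_t(K_{a,b})=ab-\binom j2$.
\end{lemma}
\begin{proof}
For generic $p$, the two sides span subspaces $X,Y$ of dimensions $a,b$ with $\dim(X\cap Y)=j$, and $W(K_{a,b},p)=XY$. Extend a basis of $X\cap Y$ to a basis of $X$ and to a basis of $Y$. The union of these bases is linearly independent. Multiplying one basis by the other gives $ab$ monomials which span $XY$. The only repetitions are $xy=yx$ for distinct basis vectors $x,y$ of $X\cap Y$.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $t\geq2$, let $p:V\to U$ be generic and let $v$ be a vertex of $G=(V,E)$ with $p_vU\subseteq W(G,p)$. Then $r_t(G)=r_{t-1}(G-v)+t$. In addition, there is a generic $p':V-v\to\R^{t-1}$ such that every dependency of $(G,p)$ restricts to a dependency of $(G-v,p')$.
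\end{lemma}
\begin{proof}
The map $\pi:U\to\R^{t-1}$ given by $\pi(x)_i=x_i-x_tp_{v,i}/p_{v,t}$ has kernel $\R p_v$. Put $p'_u=\pi(p_u)$ for $u\neq v$. The coordinates of $p'$, those of $p_v$, and the last coordinates of the other $p_u$ are $t|V|$ numbers which generate the same field as the coordinates of $p$. Hence $p'$ is generic. The map induced by $\pi$ on $\Sym^2U$ sends the edges at $v$ to zero and every other $p_up_w$ to $p'_up'_w$. Its kernel $p_vU$ has dimension $t$ and lies in $W(G,p)$. Both assertions follow.
\end{proof}

Note that the hypothesis $p_vU\subseteq W(G,p)$ holds whenever $v$ has degree at least $t$.

We now recall from \cite{JT} the family $\MC_{n,t}$ of $n$-vertex graphs and its weight function $c_t$. For all $n,t\geq 1$ the family contains $\bar K_n$, with weight $0$. It has no other members if $n\leq t+1$. If $n\geq t+2$, its other members are:
\begin{itemize}
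\item $K_n$, with weight $1$, when $t=1$;
\item $F+K_1$, with weight $c_{t-1}(F)+t$, when $t\geq 2$ and $F\in\MC_{n-1,t-1}$;
\item $K_{a,b}\du\bar K_{n-a-b}$, with weight $ab-\binom{a+b-t}2$, when $3\leq a,b\leq t-1$ and $t+2\leq a+b\leq n$.
\end{itemize}
In particular, $K_n\in\MC_{n,t}$ and $c_t(K_n)=\binom{t+1}2$ whenever $n\geq t+2$. An $n$-vertex graph is {\em $\MC_t$-independent} if, for every $F\in\MC_{n,t}$, each of its subgraphs which embeds in $F$ has at most $c_t(F)$ edges. Lemmas~\ref{lem:bip} and~\ref{lem:cone} give, by induction on $t$,
\begin{equation}\label{eq:rank}
r_t(F)=c_t(F)\quad\text{for all }F\in\MC_{n,t}.
\end{equation}

\subsection{Abstract symmetric tensor matroids}

This subsection is needed only for Corollary~\ref{cor:max}. Following \cite{JT}, an {\em abstract symmetric $t$-tensor matroid} on $K_n$ is a matroid on $E(K_n)$ of rank $\binom{t+1}2$ in which all copies of $K_{1,t+1}$ are circuits. For $n\geq t+2$, the matroid $\MS_t(K_n)$ is an example.

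\begin{lemma}\label{lem:abstract}
Let $n\geq t+2$ and let $M$ be an abstract symmetric $t$-tensor matroid on $K_n$. Then every copy of a graph $F\in\MC_{n,t}$ has rank at most $c_t(F)$ in $M$.
\end{lemma}
\begin{proof}
Let $E_X$ be the set of edges of $K_n$ which meet a vertex set $X$, and put $g(x)=xt-\binom x2$. In $M$, any $t$ edges at a vertex span all the edges at that vertex. Hence $E_X$ spans $M$ if $|X|\geq t+1$. If $|X|\leq t$, then $E_X$ is spanned by its $g(|X|)$ edges inside a copy of $K_{t+1}$ containing $X$.

We may assume that $F\neq K_n$. Unwinding the definition of $\MC_{n,t}$ leaves two possibilities. In the first, $E(F)=E_S$ with $|S|\leq t-1$ and $c_t(F)=g(|S|)$, and we are done. In the second, there are disjoint sets $S,A,B$ such that $X=S\cup A$ and $Y=S\cup B$ satisfy $E(F)=E_X\cap E_Y$, $|X|,|Y|\leq t-1$ and $|X\cup Y|\geq t+2$. Submodularity then gives
\[
r_M(F)\leq g(|X|)+g(|Y|)-\tbinom{t+1}2=c_t(F).
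\]
The equality follows by expansion when $S=\emptyset$, and both of its sides increase by $t$ when we pass from $t-1$ to $t$ and add a vertex to $S$.
\end{proof}

\section{Dependencies in $\MS_t$}

\subsection{Perturbing a dependency}

Let $G=(V,E)$ be a graph, let $p:V\to U$ be generic and put $W=W(G,p)$. For a dependency $\omega$ of $(G,p)$, define
\[
q_v=\sum_{u\in N(v)}\omega_{uv}p_u,\qquad
L={\rm span}\{q_v:v\in V\},\qquad
\phi(\lambda)=\sum_{uv\in E}\omega_{uv}\lambda_u\lambda_v\quad(\lambda\in\R^V).
\]
The statement that $\omega$ is a dependency can be rewritten as
\begin{equation}\label{eq:pq}
\sum_{v\in V}p_v\otimes q_v=0.
\end{equation}

The next lemma is our main tool. Part (a) is an instance of a familiar first-order argument at a matrix of maximum rank, see Flanders~\cite{F}. Similar reasoning is applied to stresses of generic frameworks by Connelly~\cite{C} and by Gortler, Healy and Thurston~\cite{GHT}. Part (b) comes from the second-order term.

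\begin{lemma}\label{lem:perturb}
{\rm (a)} $LU\subseteq W$.\\
{\rm (b)} If $W\neq\Sym^2U$, then $\phi(\lambda)=0$ for all $\lambda\in\R^V$ with $\sum_v\lambda_vq_v=0$.
\end{lemma}
\begin{proof}
Fix $z\in U$ and $\lambda\in\R^V$, and put $p^\varepsilon_v=p_v+\varepsilon\lambda_vz$. Then
\[
\sum_{uv\in E}\omega_{uv}\,p^\varepsilon_up^\varepsilon_v
=\varepsilon\Big(\sum_v\lambda_vq_v\Big)z+\varepsilon^2\phi(\lambda)z^2,
\]
and this tensor lies in $W(G,p^\varepsilon)$.

Observe that a tensor $w$ which lies in $W(G,p^\varepsilon)$ for all $\varepsilon\neq0$ must lie in $W$. Otherwise $w$ and some $r_t(G)$ of the edge products would be linearly independent at $\varepsilon=0$, and hence for all small $\varepsilon$. This would give $\dim W(G,p^\varepsilon)>r_t(G)$, which is impossible.

Taking $\lambda$ to be the indicator vector of a vertex $v$, we have $\phi(\lambda)=0$ and obtain $q_vz\in W$. This proves (a). If $\sum_v\lambda_vq_v=0$ and $\phi(\lambda)\neq0$, we obtain $z^2\in W$ for every $z$. The squares span $\Sym^2U$, so this proves (b).
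\end{proof}

\subsection{Dimension at most five}

We first deal with the dependencies to which Lemma~\ref{lem:cone} does not apply.

\begin{lemma}\label{lem:structure}
Let $t\leq5$, let $G=(V,E)$ have no isolated vertices and $1\leq|E|\leq15$, and let $p:V\to U$ be generic. Suppose that $(G,p)$ has a nowhere-zero dependency $\omega$, and that $W=W(G,p)$ contains $p_vU$ for no $v\in V$. Then $G$ has a bipartition $(A,B)$ such that $|A|,|B|\leq t-1$ and $p_ap_b\in W$ for all $a\in A$ and $b\in B$.
\end{lemma}
\begin{proof}
By hypothesis,
\[
P_v=\{x\in U:p_vx\in W\}
\]
is a proper subspace of $U$ for each $v\in V$. In particular $W\neq\Sym^2U$. Since $P_v$ contains $p(N(v))$, all degrees are at most $t-1$, and so $q_v\neq0$. Lemma~\ref{lem:perturb}(a) shows that $L\subseteq P_v$ and that $L$ contains none of the vectors $p_u$. Hence $L\subsetneq P_v\subsetneq U$. As $q_v\in L$, it also follows that no vertex has degree one.

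For $uv\in E$, a non-trivial relation $\lambda_uq_u+\lambda_vq_v=0$ would have $\omega_{uv}\lambda_u\lambda_v\neq0$, contrary to Lemma~\ref{lem:perturb}(b). Thus
\begin{equation}\label{eq:dim}
2\leq\dim L\leq t-2.
\end{equation}
So $t\in\{4,5\}$ and one of the following two cases holds.

\medskip\noindent
{\bf Case 1: $\dim L=t-2$.}
Here $P_v$ equals the hyperplane $H_u=L+\R p_u$ for every neighbour $u$ of $v$. Define a {\em class} to be a side of a bipartite component of $G$, or the vertex set of a non-bipartite component. Two vertices in the same class are joined by a walk of even length, so $H_u$ is constant on each class. In particular, a class has at most $t-1$ vertices.

The subspace $LU\subseteq W$ has codimension three in $\Sym^2U$. It contains no product $p_up_v$, because $p_u,p_v\notin L$. Since $E$ is dependent,
\begin{equation}\label{eq:many}
|E|\geq\dim W+1\geq\tbinom{t+1}2-1=
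\begin{cases}9&\text{if }t=4,\\ 14&\text{if }t=5.\end{cases}
\end{equation}

We use a count of parameters to show that $G$ is connected. Choose one {\em root} in each class, and let $m$ be the number of non-roots in $G$. The reduced echelon basis of $L$ is specified by the $2(t-2)$ entries in its non-pivot columns. A non-root $v$ with root $u$ satisfies $p_v\in H_u$. This linear equation expresses one coordinate of $p_v$ rationally in terms of its other coordinates, $p_u$ and those entries. The $t|V|$ algebraically independent coordinates of $p$ therefore lie in a field generated by $t|V|-m+2(t-2)$ numbers. Hence $m\leq2(t-2)$.

Suppose that $G$ is disconnected. As the minimum degree is at least two, each component has at least two non-roots, and hence at most four. A non-bipartite component has at most four vertices. So a component with two, three or four non-roots has at most four, six or nine edges, respectively. If $t=4$, then $m\leq4$ and $|E|\leq4+4=8$. If $t=5$, then $m\leq6$ and $|E|\leq\max\{4+4+4,\,6+6,\,4+9\}=13$. Both contradict (\ref{eq:many}).

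Thus $G$ is connected. By (\ref{eq:many}) it has more than four vertices, so it is bipartite, with two classes $A,B$. For all $a\in A$ and $b\in B$ we have $p_b\in H_b=P_a$, as required.

\medskip\noindent
{\bf Case 2: $t=5$ and $\dim L=2$.}
Let $(\alpha_v,\beta_v)\neq(0,0)$ be the coordinates of $q_v$ in a basis of $L$. By Lemma~\ref{lem:perturb}(b), the quadratic form $\phi$ vanishes on the subspace of $\R^V$ given by $\alpha\cdot\lambda=\beta\cdot\lambda=0$. Hence
\[
\phi(\lambda)=(\alpha\cdot\lambda)(\gamma\cdot\lambda)+(\beta\cdot\lambda)(\delta\cdot\lambda)
\]
for some $\gamma,\delta\in\R^V$. The coefficient of $\lambda_v^2$ in $\phi$ is zero, so $(\gamma_v,\delta_v)=\rho_v(\beta_v,-\alpha_v)$ for some $\rho_v\in\R$. The coefficient of $\lambda_u\lambda_v$ is then
\[
(\rho_v-\rho_u)(\alpha_u\beta_v-\alpha_v\beta_u).
\]
Partition $V$ into {\em rows} according to the value of $\rho_v$, and into {\em columns} according to the line $\R q_v$. Since $\omega$ is nowhere zero, two vertices are adjacent exactly when they lie in different rows and different columns.

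Apply to the second factor in (\ref{eq:pq}) a linear form on $L$ with kernel $\R q_u$. We obtain a non-trivial linear relation among the vectors $p_v\in\R^5$ with $v$ outside the column of $u$. Hence
\begin{equation}\label{eq:six}
\text{at least six vertices lie outside each column.}
\end{equation}
A vertex has at most four neighbours, so its row contains at least two vertices outside its column. Every row therefore has at least three vertices, and at least two outside any given column. With three or more rows, $G$ would have at least nine vertices and minimum degree at least four, and so at least $18$ edges. Thus there are exactly two rows $A,B$, and they form a bipartition of $G$.

Call a column {\em thick} if it has at least two vertices in each row. We claim that
\begin{equation}\label{eq:thin}
\text{$p_ap_b\in W$ for all $a\in A$ and $b\in B$ which do not share a thick column.}
\end{equation}
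This is clear if $ab\in E$. Otherwise $a$ and $b$ share a column, and by symmetry we may assume that $b$ is its only vertex in $B$. Then $N(a)=B-b$. For a neighbour $a'$ of $b$, the vector $q_{a'}\in L\subseteq P_a$ is a combination of $p(B)$ in which $p_b$ has a non-zero coefficient. As $p(B-b)\subseteq P_a$, we get $p_b\in P_a$. This proves (\ref{eq:thin}).

Suppose that $X$ and $Y$ are distinct thick columns, and put $Z=V\setminus(X\cup Y)$. Since $ij\geq2i+2j-4$ for $i,j\geq2$, at least $2|X|+2|Y|-8$ edges join $X$ to $Y$. Each vertex of $Z$ has at least four neighbours in $X\cup Y$. Now (\ref{eq:six}) gives the contradiction
\[
|E|\geq2|X\cup Z|+2|Y\cup Z|-8\geq16.
\]
So at most one column is thick, and we can choose $a\in A$ and $b\in B$ which lie in no thick column. By (\ref{eq:thin}) we have $p(B)\subseteq P_a$ and $p(A)\subseteq P_b$, so $|A|,|B|\leq4$. By (\ref{eq:six}), each column now has at most two vertices. Hence no column is thick, and (\ref{eq:thin}) completes the proof.
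\end{proof}

\begin{lemma}\label{lem:span}
Let $1\leq t\leq5$ and let $G$ be a graph with $n\geq t+2$ vertices and at most $15$ edges. Suppose that $(G,p)$ has a nowhere-zero dependency for some generic $p:V(G)\to\R^t$. Then $G$ embeds in a graph $F\in\MC_{n,t}$ with $c_t(F)=r_t(G)$.
\end{lemma}
\begin{proof}
We use induction on $t$. If $G$ has no edges, take $F=\bar K_n$. If $G$ has an edge and $t=1$, take $F=K_n$. So assume that $G$ has an edge and $t\geq 2$.

Suppose that $p_vU\subseteq W(G,p)$ for some vertex $v$. By Lemma~\ref{lem:cone} and induction, $G-v$ embeds in some $F'\in\MC_{n-1,t-1}$ with $c_{t-1}(F')=r_t(G)-t$. We take $F=F'+K_1$.

Otherwise we apply Lemma~\ref{lem:structure} to $G$ with its isolated vertices removed. It shows that the edges of $G$ lie in a copy of $K_{a,b}$ with $a,b\leq t-1$ and $r_t(K_{a,b})=r_t(G)$. This copy is dependent because $G$ is, so $a+b\geq t+2$ by Lemma~\ref{lem:bip}. Hence $a,b\geq3$, and we take $F=K_{a,b}\du\bar K_{n-a-b}$.
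\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ have $n$ vertices. If $n\leq t+1$, then $G$ is trivially $\MC_t$-independent. It is also $\MS_t$-independent, since Lemma~\ref{lem:cone} gives $r_t(K_{t+1})=t+(t-1)+\dots+1$. So assume that $n\geq t+2$.

If $G$ is $\MS_t$-independent and a subgraph $H$ embeds in $F\in\MC_{n,t}$, then $|E(H)|=r_t(H)\leq r_t(F)=c_t(F)$ by (\ref{eq:rank}). Thus $G$ is $\MC_t$-independent.

Conversely, let $G$ be $\MC_t$-independent. Then $|E(G)|\leq c_t(K_n)\leq15$. Suppose that the edge set of some spanning subgraph $H$ of $G$ is a circuit of $\MS_t(G)$. A circuit has a nowhere-zero dependency, so by Lemma~\ref{lem:span} the graph $H$ embeds in some $F\in\MC_{n,t}$ with $c_t(F)=r_t(H)<|E(H)|$. This contradicts the $\MC_t$-independence of $G$.
\end{proof}

As in \cite{JT}, the theorem yields a case of Graver's maximality conjecture~\cite{G}. Maximality refers to the weak order, in which $M\preceq M'$ means that every independent set of $M$ is independent in $M'$.

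\begin{corollary}[Jackson and Tanigawa~\cite{JT}]\label{cor:max}
For $1\leq t\leq5$ and $n\geq t+2$, the matroid $\MS_t(K_n)$ is the unique maximal abstract symmetric $t$-tensor matroid on $K_n$. For $d\geq1$ and $d+2\leq n\leq d+6$, the matroid $\MR_d(K_n)$ is the unique maximal abstract $d$-rigidity matroid on $K_n$.
\end{corollary}
\begin{proof}
An independent set of an abstract symmetric $t$-tensor matroid is $\MC_t$-independent by Lemma~\ref{lem:abstract}, and hence $\MS_t$-independent by Theorem~\ref{thm:main}. This proves the first statement.

By \cite{GSS,N}, the abstract $d$-rigidity matroids on $K_n$ are the matroids on $E(K_n)$ of rank $dn-\binom{d+1}2$ in which all copies of $K_{1,n-d}$ are cocircuits. Their duals are thus the abstract symmetric $(n-d-1)$-tensor matroids. Duality preserves the weak order between matroids of equal rank, so the second statement follows from the first and Theorem~\ref{thm:dual}.
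\end{proof}

Lemma~\ref{lem:perturb} and the derivation of (\ref{eq:dim}) are valid for every $t$. The bound $t\leq5$ enters only through the two cases of Lemma~\ref{lem:structure}. Some bound is needed, since Jackson and Tanigawa show that Theorem~\ref{thm:main} fails for $t=7$. They leave the case $t=6$ open, and we do not settle it here.

\end{document}
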